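\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{ppn}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\I}{\bm 1}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\cD}{\mathcal D}
\newcommand{\sC}{\mathsf C}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dto}{\xrightarrow{D}}

\title[Monochromatic Subgraphs with Many Colors]{A L\'evy--Khinchin Theorem for Monochromatic Subgraphs in Multiplex Networks with Many Colors}
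\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Color the vertices of a multiplex network independently and uniformly with $c_n\to\infty$ colors, and count in each layer the monochromatic copies of a fixed graph with at most $r$ vertices. We describe the joint limit laws of these counts with no assumption on the networks, on the growth of $c_n$, or on the centering and scaling constants. Every limit is a sum of independent components: an infinitely divisible vector with non-negative jumps, and one term for each hub of the network. A hub term is an explicit functional of a hierarchy of Poisson processes of order $r-1$, and of order $r-2$ if the scaling constants diverge. The description is exact for weighted hypergraphs, and for cliques under diverging scaling. For example, the limits of rescaled triangle counts are precisely the spectrally positive infinitely divisible laws. Without centering or scaling, the theorem gives the form of all limits in the birthday problem for general subgraphs, which was previously available for edges, for stars, and for dense networks.
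\end{abstract}

\maketitle

\section{Introduction}

Let $G_n$ be a sequence of finite graphs. Give each vertex $v$ a color $X_v$, chosen uniformly from $[c_n]=\{1,\dots,c_n\}$ and independently of the other vertices. A set of vertices is \emph{monochromatic} if its elements all have the same color. For a fixed graph $H$, let $T(H,G_n)$ be the number of copies of $H$ in $G_n$ with monochromatic vertex set.

A \emph{$d$-multiplex} $\bm G_n=(G_n^{(1)},\dots,G_n^{(d)})$ consists of $d$ graphs on a common vertex set, so one coloring acts on all of its layers. Given graphs $H_1,\dots,H_d$ and constants $a_{n,\ell}>0$ and $b_{n,\ell}\in\R$, put
\begin{equation}\label{eq:Gamma}
\bm\Gamma_n:=\left(\frac{T(H_\ell,G_n^{(\ell)})-b_{n,\ell}}{a_{n,\ell}}\right)_{1\le \ell\le d}.
\end{equation}
We study the limits of $\bm\Gamma_n$ when $c_n\to\infty$. The following situations call for different normalizations.

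\begin{example}[Birthday coincidences]
If $G_n$ records friendships and colors are birthdays, then $T(K_r,G_n)$ counts groups of $r$ mutual friends born on the same day. The regime of interest is the one where such groups are rare, so that $a_{n,\ell}=1$ and $b_{n,\ell}=0$. The count can converge in distribution while its mean or variance diverges.
\end{example}

\begin{example}[Networks with heavy tails]
The numbers of triangles on the edges of a network may vary over many orders of magnitude. The variance of $T(K_3,G_n)$ is then dominated by unlikely colorings, and dividing by the standard deviation can give a degenerate limit. A smaller scaling can give a stable law (Example \ref{ex:stable}).
\end{example}

\begin{example}[Weighted hypergraphs]
A \emph{weight of rank $r$} on a finite vertex set is a non-negative function $w$ on its subsets $e$ with $2\le|e|\le r$. Define
\begin{equation}\label{eq:Tw}
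T(w):=\sum_e w(e)\,\I\{e\text{ is monochromatic}\}.
\end{equation}
This includes monochromatic arithmetic progressions and monochromatic subgraphs in random edge colorings (see \cite{XB}). It also includes $T(H,G_n)/a_n$, where $w(e)$ is the number of copies of $H$ with vertex set $e$, divided by $a_n$.
\end{example}

For a fixed number of colors, the limit of $T(H,G_n)$ along convergent dense graphs was found in \cite{BDM,BMdense}. Daros Andrade and Bhattacharya \cite{AB} obtained the joint limit for dense multiplexes. All limits of $T(K_2,G_n)$ with two colors were identified in \cite{BDMM}, and moment criteria for normality appear in \cite{BFY,DHM,MM,ABD}.

When $c_n\to\infty$, edges behave in a universal way: the count is asymptotically Poisson if its mean has a finite limit, and normal if its mean diverges \cite{BHJ,BDM}. For general $H$, dense graphs give normal laws and linear combinations of Poisson variables \cite{BMdense}. Conditions on the first two moments imply Poisson convergence \cite{BMM}, also jointly in multiplex hypergraphs \cite{XB}. The closest earlier result is that of Bhattacharya and Mukherjee \cite{BMstars}, who found all limits for stars when the mean is bounded. They noted that the limits for a general $H$ are very diverse and that no description of them was available. Related classifications exist for quadratic forms in sparse Bernoulli variables \cite{BMMquad}, and for polynomials in i.i.d.\ variables with a fixed law \cite{HMP}.

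Here we give such a description for all $H_1,\dots,H_d$, all multiplexes and all normalizations (Theorem \ref{thm:main}). As in the L\'evy--Khinchin theorem for sums of independent variables, the only hypothesis is that the limit exists.

\subsection{Poisson Hierarchies}

The limit has one component for each vertex that lies in a non-negligible share of the copies. We call such a vertex, informally, a \emph{hub}. The next object describes the color class of a hub. Write $\R_+=[0,\infty)$ and $\R_-=(-\infty,0)$.

\begin{definition}\label{def:hierarchy}
The \emph{Poisson hierarchy of order $k\ge0$} is a random countable subset of $\R_+$, whose elements are called vertices, together with a family of \emph{closed} sets of at most $k$ vertices. The empty set is closed. For $m=1,\dots,k$ in turn, the closed sets of size $m$ are formed in two ways.
\begin{itemize}
\item For each closed set $B$ with $|B|<m$, take an independent unit rate Poisson process on $\R_+^{m-|B|}\times\R_+$. A point $(\bm y,s)$ of it is a \emph{brood} with \emph{parent} $B$ and \emph{type} $s$. The coordinates of $\bm y$ are new vertices, and their union with $B$ is closed.
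\item Every $m$-element union of smaller closed sets is closed.
\end{itemize}
Each non-empty closed set $A$ carries an independent $\mathrm{Unif}[0,1]$ mark $U_A$.
\end{definition}

A closed set $A$ contains the brood and the parent of each of its vertices. Order its vertices by the types of their broods, and within a brood by their positions in $\bm y$. The \emph{record} $\rho(A)$ lists, in terms of this order, the broods in $A$ with their parents and types, and the marks of the closed subsets of $A$. It does not include the locations of the vertices in $\R_+$. For a measurable function $\bm f$ from records to $\R_+^d$, set
\begin{equation}\label{eq:Xi}
\Xi(\bm f):=\sum_{A\subseteq[0,1]\text{ closed}}\bm f(\rho(A)).
\end{equation}

In order $1$, this is a constant plus a sum over the points of one Poisson process. In order $2$, it has the form
\begin{equation}\label{eq:order2}
\bm f_0+\sum_i\bm f_1(\theta_i)+\sum_{i<j}\bm f_2(\theta_i,\theta_j,U_{ij})+\sum_{i,j}\bm f_3(\theta_i,\sigma_{ij})+\sum_i\bm f_4(\tau_i).
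\end{equation}
Here $\{\theta_i\}$, $\{\tau_i\}$ and the families $\{\sigma_{ij}\}_j$ are independent unit rate Poisson processes on $\R_+\times[0,1]$, and the $U_{ij}$ are independent uniform variables. These are the ingredients of Kallenberg's representation of exchangeable random measures in the plane \cite{K90}.

\subsection{Statement of the Results}

Let $\cI_d$ be the weak closure of the set of translates of compound Poisson laws with jumps in $\R_+^d$. By the convergence theorem for L\'evy triplets \cite[Theorem 8.7]{Sato}, $\cI_d$ consists of the infinitely divisible laws whose L\'evy measure is carried by $\R_+^d$ and whose Gaussian covariance is \emph{completely positive}, that is, a finite sum of matrices $\bm x\bm x^\top$ with $\bm x\in\R_+^d$. In particular, $\cI_1$ is the class of all spectrally positive infinitely divisible laws.

\begin{definition}
A \emph{hub vector of order $k$} is a sum $\sum_{j\ge1}(\Xi(\bm f_j)-\bm b_j)$ that converges in probability. Here all terms use the same hierarchy of order $k$, each $\Xi(\bm f_j)$ has finite mean, and $\bm b_j\in\R^d$. We denote by $\cL_{d,k}$ the set of laws of sums
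\begin{equation}\label{eq:limit}
\bm L+\sum_{u\ge1}\bm Y_u
\end{equation}
that converge in probability, where $\bm L,\bm Y_1,\bm Y_2,\dots$ are independent, $\bm L$ has law in $\cI_d$, and each $\bm Y_u$ is a hub vector of order $k$.
\end{definition}

\begin{thm}\label{thm:main}
Let $H_1,\dots,H_d$ be graphs with at least $2$ and at most $r$ vertices, and let $c_n\to\infty$. Let the multiplexes $\bm G_n$ and the constants in \eqref{eq:Gamma} be arbitrary.
\begin{enumerate}
\item If $\bm\Gamma_n$ converges in distribution, then the limit belongs to $\cL_{d,r-1}$.
\item If in addition $\min_\ell a_{n,\ell}\to\infty$, then the limit belongs to $\cL_{d,r-2}$.
\item Conversely, let $r\ge3$ and $H_1=\dots=H_d=K_r$. Every law in $\cL_{d,r-2}$ is the limit of $\bm\Gamma_n$ for some multiplexes and some constants with $\min_\ell a_{n,\ell}\to\infty$.
\end{enumerate}
\end{thm}

We deduce this from the following statement about weights.

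\begin{thm}\label{thm:weights}
Let $r\ge2$ and $c_n\to\infty$. A law on $\R^d$ is the limit of $(T(w_{n,\ell}))_{\ell\le d}-\bm b_n$, for some weights $w_{n,\ell}$ of rank $r$ and some $\bm b_n\in\R^d$, if and only if it belongs to $\cL_{d,r-1}$. If $\max_{\ell,e}w_{n,\ell}(e)\to0$, then every such limit belongs to $\cL_{d,r-2}$.
\end{thm}

The proofs are in Section \ref{sec:proof}. We first cut each weight into slices, according to how much weight a monochromatic set of two or more vertices brings with it. Tightness alone forces the high slices to vanish with high probability, and forces every slice to have bounded mean. For weights with bounded mean the color classes decouple, except that each hub belongs to exactly one class (Section \ref{sec:decoupling}). The class of a hub is identified by an exchangeability argument (Appendix \ref{app:rep}). The weight lying below all the slices is asymptotically Gaussian and independent of the rest (Appendix \ref{app:clt}).

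\begin{remark}
For a particular non-complete graph, and for unscaled subgraph counts, Theorem \ref{thm:main} gives the form of every limit but does not determine which functions $\bm f_j$ occur. The assumption $c_n\to\infty$ is essential. With a fixed number of colors, the second order Wiener integrals of \cite{AB} appear in the limit. We do not treat that case, and in particular we do not settle the two-color conjecture of Mani and Mikulincer \cite{MM}.
\end{remark}

In the birthday regime there is no Gaussian part and no compensation.

\begin{cor}\label{cor:birthday}
In the setting of Theorem \ref{thm:main}, suppose that $(T(H_\ell,G_n^{(\ell)}))_{\ell\le d}$ itself converges in distribution. Then the limit is $\bm L+\sum_{u\ge1}\Xi_u(\bm f_u)$. Here $\bm L$ is infinitely divisible with values in $\R_+^d$, the sums $\Xi_u$ come from hierarchies of order $r-1$, and all the terms are independent.
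\end{cor}

Thus for triangles each hub contributes a term of the form \eqref{eq:order2}. The next corollary gives conditions under which hubs do not affect infinite divisibility.

\begin{cor}\label{cor:ID}
In the setting of Theorem \ref{thm:main}, the following hold.
\begin{enumerate}
\item Suppose $\min_\ell a_{n,\ell}\to\infty$. If $r\le3$, every limit of $\bm\Gamma_n$ belongs to $\cI_d$, and for triangles every law in $\cI_d$ occurs. For $K_r$ with $r\ge4$, some limits are not infinitely divisible.
\item Suppose that the size of the smallest vertex orbit of the automorphism group of $\bm G_n$ tends to infinity. Then, for any $r$ and any normalization, every limit of $\bm\Gamma_n$ belongs to $\cI_d$.
\end{enumerate}
\end{cor}

\subsection{Asymptotic Notation}
We write $c=c_n$ and $p=1/c$, assume that $c$ is large, and often omit the index $n$. The relation $x\lesssim y$ means $x\le Cy$, where $C$ depends only on $r$. Constants in $O(\cdot)$ may also depend on quantities that are assumed to be bounded in $n$. Lebesgue measure is denoted by $\lambda$, and $\bar Z:=Z-\E Z$.

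\section{A General Decoupling Principle}\label{sec:decoupling}

For a weight $w$ of rank $r$ and a non-empty set $S$ of vertices, let
\[
h_w(S):=\sum_{e\supseteq S}w(e)\,p^{|e|-|S|}.
\]
This is the expected weight of the monochromatic sets containing $S$, given that $S$ is monochromatic. We write $h_w(v)$ for $h_w(\{v\})$, and put
\[
\mu(w):=\E T(w),\qquad \Delta(w):=\max_{|S|\ge2}h_w(S),\qquad \cV(w):=\sum_{|S|\ge2}p^{|S|-1}h_w(S)^2 .
\]
Exchanging the order of summation gives
\begin{equation}\label{eq:basic}
\sum_{S\supseteq A}p^{|S\setminus A|}h_w(S)\le2^rh_w(A),\qquad \sum_vh_w(v)\le r\mu(w),\qquad \cV(w)\le2^r\Delta(w)\mu(w).
\end{equation}

Let $\psi_S:=\sum_{a=1}^c\prod_{v\in S}(\I\{X_v=a\}-p)$. For every $v\in S$, the mean of $\psi_S$ over $X_v$ is zero, so these variables are orthogonal. Also $\psi_S=0$ if $|S|=1$. Expanding the indicators in \eqref{eq:Tw} gives
\begin{equation}\label{eq:hoeffding}
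\bar T(w)=\sum_{|S|\ge2}h_w(S)\psi_S,\qquad \E\psi_S^2=p^{|S|-1}\left[(1-p)^{|S|}+(c-1)(-p)^{|S|}\right].
\end{equation}
The bracket tends to $1$ for $2\le|S|\le r$. Hence $\Var T(w)$ is comparable to $\cV(w)$. Moreover, the covariance matrix of any finite family of counts $T(w_\ell)$ is completely positive, and so has non-negative entries.

\begin{ppn}\label{ppn:decouple}
Let $(w_{n,\ell})_{\ell\ge1}$ be weights of rank $r$ such that $\mu(w_{n,\ell})$ and $\Delta(w_{n,\ell})$ are bounded in $n$, for each $\ell$. Then along a subsequence, in the sense of finite dimensional distributions,
\begin{equation}\label{eq:decouple}
(T(w_{n,\ell}))_{\ell\ge1}\dto\Big(L_\ell+\sum_{u\ge1}\Xi_u(f_{u,\ell})\Big)_{\ell\ge1}.
\end{equation}
Here $(L_\ell)$ is non-negative, with infinitely divisible finite dimensional laws. The sums $\Xi_u$ come from hierarchies of order $r-1$ that are independent of each other and of $(L_\ell)$. If $\max_ew_{n,\ell}(e)\to0$ for each $\ell$, then order $r-2$ suffices.
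\end{ppn}

Treating high degree vertices separately goes back to the case of stars \cite{BMstars}. We use a Lindeberg replacement in place of the moment comparison made there.

\begin{proof}
Choose $\kappa_\ell>0$ with $\sum_\ell\kappa_\ell\, r\sup_n\mu(w_{n,\ell})\le1$. Label the vertices $1,2,\dots$ in decreasing order of $\sum_\ell\kappa_\ell h_{w_{n,\ell}}(v)$, adding isolated vertices when needed. By \eqref{eq:basic}, $h_{w_{n,\ell}}(v)\le1/(\kappa_\ell v)$. Fix a finite combination $w=\sum_\ell\theta_\ell w_{n,\ell}$ with $\theta_\ell\ge0$, and write $h=h_w$. Then $\sum_{v>K}h(v)^2=O(1/K)$.

\smallskip
\emph{Step 1: making the classes independent.} For an array $N=(N_{v,a})$, let
\[
T=\sum_{a=1}^c\sum_ew(e)\prod_{v\in e}N_{v,a}.
\]
The coloring corresponds to $N_{v,a}=\I\{X_v=a\}$. Fix $K$. We replace the rows $v>K$, one at a time, by rows of independent $\mathrm{Pois}(p)$ variables.

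When row $v$ is replaced, write $T=T_0+\sum_aN_{v,a}W_a$, where $T_0,W_a\ge0$ depend only on the other rows. Put $x=p\sum_a(1-e^{-W_a})$. The mean of $\exp(-\sum_aN_{v,a}W_a)$ over row $v$ is $1-x$ before the replacement and $e^{-x}$ after it. So $\E e^{-T}$ changes by at most $\E x^2\le p^2\sum_{a,b}\E W_aW_b$.

Both kinds of rows satisfy $\E N_{u,a}=p$, $\E N_{u,a}^2\le2p$, and $\E N_{u,a}N_{u,b}\le p^2$ for $a\ne b$. Therefore $\E W_aW_b\le h(v)^2$ for $a\ne b$. Grouping pairs of sets by their intersection $S$ gives
\[
\E W_a^2\le2^r\sum_{S\ni v}p^{|S|-1}h(S)^2 .
\]
Summing over $v>K$, the total change in $\E e^{-T}$ is $O(1/K)+O(p)$.

With probability at least $1-K^2p$, the vertices $1,\dots,K$ have distinct colors. On this event,
\[
T=\sum_{u\le K}\ \sum_{e\cap[K]=\{u\}}w(e)\prod_{v\in e\setminus\{u\}}N_{v,X_u}+\sum_{a=1}^cZ_a,\qquad Z_a:=\sum_{e\cap[K]=\emptyset}w(e)\prod_{v\in e}N_{v,a}.
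\]
Replace $Z_{X_1},\dots,Z_{X_K}$ by independent copies, at a cost of at most $2Kp\mu(w)$ in $L^1$. All the terms are then independent. At a further cost of $Kp\Delta(w)$ in $L^1$, the $u$-th term can be replaced by
\[
Y_{n,u}(w):=\sum_{e\ni u}w(e)\prod_{v\in e\setminus\{u\}}N_v,\qquad N_v\text{ i.i.d. }\mathrm{Pois}(p).
\]
Consequently, for fixed $K$ and as $n\to\infty$,
\begin{equation}\label{eq:product}
\E e^{-T(w)}=\big(\E e^{-Z_1}\big)^c\prod_{u\le K}\E e^{-Y_{n,u}(w)}+O(1/K)+o(1).
\end{equation}

\smallskip
\emph{Step 2: the class of a hub.} Fix $u$, and let $k=r-1$. Attach to the vertices $v\ne u$ independent Poisson processes $\Pi_v$ of rate $p$ on $\R$. Define random measures on $\R^k$ by
\[
\xi_{n,\ell}:=\sum_{e\ni u}w_{n,\ell}(e)\,\Pi_{v_1}\otimes\dots\otimes\Pi_{v_m}\otimes\lambda^{k-m},\qquad\text{where }e\setminus\{u\}=\{v_1<\dots<v_m\}.
\]
Then $(\xi_{n,\ell}([0,1]^k))_\ell$ has the same law as $(Y_{n,u}(w_{n,\ell}))_\ell$, and $\E\xi_{n,\ell}=h_{w_{n,\ell}}(u)\lambda^k$. The joint law of these measures is unchanged when a measure preserving bijection of $\R$ is applied to all coordinates. Their restrictions to $\R_-^k$ and to $\R_+^k$ are independent.

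The $q$-th moment of the mass of a fixed cube is at most a constant times
\[
\sum_{e_1,\dots,e_q\ni u}p^{|e_1\cup\dots\cup e_q|-1}\prod_{i=1}^qw_{n,\ell}(e_i).
\]
Sum out the sets one at a time. Each contributes a bounded number of terms $h_{w_{n,\ell}}(A)$ with $u\in A$, and these are at most $\mu(w_{n,\ell})+\Delta(w_{n,\ell})$. So all these moments are bounded in $n$.

Along a subsequence, $(\xi_{n,\ell})_\ell$ therefore converges in distribution, for the vague topology, to a family $(\xi_\ell)_\ell$. Each $\E\xi_\ell$ is at most a multiple of $\lambda^k$, so boxes are almost surely continuity sets. Hence the limit satisfies the hypotheses of Proposition \ref{ppn:rep}. That proposition gives
\[
(Y_{n,u}(w_{n,\ell}))_\ell\dto(\Xi_u(f_{u,\ell}))_\ell
\]
for a hierarchy of order $r-1$.

Suppose now that $\max_ew_{n,\ell}(e)\to0$. Divide $[0,1]^k$ into boxes $D$ of side $1/M$. In the expansion of $\E\sum_D\xi_{n,\ell}(D)^2$, the second point either uses only Poisson points already used by the first, or has a free coordinate that must fall in a given interval of length $1/M$. Summing out the second point as above gives
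\[
\E\sum_D\xi_{n,\ell}(D)^2=O\big(\max_ew_{n,\ell}(e)+1/M\big).
\]
Letting $n\to\infty$ and then $M\to\infty$ shows that $\xi_\ell$ has no atoms in $[0,1]^k$. In this case Proposition \ref{ppn:rep} gives order $r-2$.

\smallskip
\emph{Step 3: conclusion.} Pass to a subsequence along which the following converge: the left side of \eqref{eq:decouple}, the measures of Step 2 for every $u$, and the sums $\sum_aZ_a$ for every $K$, jointly over $\ell$. All of them are tight, since their means are bounded. The $Z_a$ are i.i.d.\ with mean $O(p)$, so the limit of $\sum_aZ_a$ is infinitely divisible and non-negative.

Let $\varphi(\theta)$, $\varphi_u(\theta)$ and $\chi_K(\theta)$ be the Laplace transforms of the three kinds of limits. Since $\sum_u\E\,\Xi_u(f_{u,\ell})\le r\sup_n\mu(w_{n,\ell})$, the product $\prod_u\varphi_u$ is the Laplace transform of a finite sum of independent variables. By \eqref{eq:product}, $\chi_K\to\varphi/\prod_u\varphi_u$ as $K\to\infty$. This limit is continuous at $0$, so it is the Laplace transform of an infinitely divisible law on the orthant. These laws are consistent as the finite set of indices $\ell$ grows, and they define $(L_\ell)$.
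\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:weights}}\label{sec:proof}

We will use the following central limit theorem, which is proved in Appendix \ref{app:clt}. It allows hubs, and it allows $\mu(w_n)$ to diverge. For a signed function $g$, the count $T(g)$ is again defined by \eqref{eq:Tw}.

\begin{ppn}\label{ppn:clt}
Let $w_n$ and $w_n'$ be weights of rank $r$. Suppose that $\Delta(w_n)\to0$, and that $\cV(w_n)$, $\mu(w_n')$ and $\cV(w_n')$ are bounded. If $|g_n|\le w_n$ and $|g_n'|\le w_n'$, then
\[
\E e^{i(\bar T(g_n)+T(g_n'))}-e^{-\frac12\Var T(g_n)}\,\E e^{iT(g_n')}\to0 .
\]
\end{ppn}

We first extract structure from tightness. In the next two lemmas, $w=w_n$ is a sequence of weights of rank $r$ such that $T(w)-b_n$ is tight for some constants $b_n$. For vertices $u\ne v$, let
\[
W_{uv}(X):=\sum_{e\ni u,v}w(e)\,\I\{e\text{ is monochromatic under }X\}.
\]

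\begin{lem}\label{lm:pair}
The sequence $\max_{u\ne v}W_{uv}(X)$ is tight.
\end{lem}

\begin{proof}
Take two independent colorings $X^+$ and $X^-$, and independent uniform signs $\varepsilon_v$. Let $X_v=X_v^{\varepsilon_v}$ and $X_v'=X_v^{-\varepsilon_v}$. Then $X$ and $X'$ are also independent uniform colorings.

Given $X^+$ and $X^-$, the variable $P=T(w)-b_n$, evaluated at $X$, is a polynomial in the signs of degree at most $r$. Let $\|P\|$ be its conditional $L^2$ norm. Bonami's inequality $\E_\varepsilon P^4\le9^r\|P\|^4$ (see \cite[Chapter 9]{OD}) and the Paley--Zygmund inequality give
\[
\P_\varepsilon\big(|P|\ge\|P\|/2\big)\ge 9^{-r}/2 .
\]
So $\|P\|$ is tight. The discrete derivatives of $P$ satisfy $\sum_{u<v}\E_\varepsilon(\partial_u\partial_vP)^2\le r^2\|P\|^2$. Hence $\max_{u\ne v}|\partial_u\partial_vP|$ is tight.

Given $X$, choose a pair $u,v$ that maximizes $W_{uv}(X)$, and suppose that the maximum is positive. Then $X_u=X_v$. With conditional probability at least $1-3p$, the colors $X_u$, $X_u'$ and $X_v'$ are distinct. In that case $4|\partial_u\partial_vP|=W_{uv}(X)$, because the sets that do not contain both $u$ and $v$ cancel in the second difference.
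\end{proof}

Now we define the slices. Put $w^{\le j}=0$ for $j<-n$. For $j\ge-n$, let $w^{\le j}$ maximize $\sum_ew'(e)$ among the weights $w'$ with
\[
w^{\le j-1}\le w'\le w\qquad\text{and}\qquad\Delta(w')\le2^j .
\]
Call a set $S$ with $|S|\ge2$ \emph{$j$-saturated} if $h_{w^{\le j}}(S)=2^j$. By maximality, for $j\ge-n$, every $e$ with $w^{\le j}(e)<w(e)$ contains a $j$-saturated set. The $j$-th \emph{slice} is $w^j:=w^{\le j}-w^{\le j-1}$.

\begin{lem}\label{lm:slices}
The following hold.
\begin{enumerate}
\item $\lim_{j\to\infty}\limsup_{n\to\infty}\P\big(T(w)\ne T(w^{\le j})\big)=0$.
\item For every $j\in\mathbb Z$, the sequence $\cV(w^{\le j})$ is bounded.
\item For every $j\in\mathbb Z$, the sequences $\mu(w^j)$ and $\Delta(w^j)$ are bounded.
\end{enumerate}
\end{lem}

\begin{proof}
(1) It suffices to bound the probability of the event $\mathcal E$ that some $j$-saturated set is monochromatic. Condition on a coloring $X$ in $\mathcal E$, and choose such a set $S$, of color $a$. Obtain a new uniform coloring $X''$ by resampling each vertex independently with probability $1/2$. With probability at least $2^{-r}$, no vertex of $S$ is resampled.

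Independently of this, each vertex outside $S$ is resampled and given the color $a$ with probability $p/2$. Let $F$ be the set of these vertices, and let
\[
W':=\sum_{e\supseteq S}w^{\le j}(e)\,\I\{e\setminus S\subseteq F\}.
\]
Then $\E W'\ge2^{j-r}$. For any $e\supseteq S$ with $|e|\le r$,
\[
\E(W'\mid e\setminus S\subseteq F)\le\sum_{S\subseteq A\subseteq e}h_{w^{\le j}}(A)\le2^{j+r},
\]
so $\E W'^2\le2^{j+r}\,\E W'$. By the Paley--Zygmund inequality, $W'\ge2^{j-r-1}$ with probability at least $4^{-r-1}$. If no vertex of $S$ is resampled, then $W_{uv}(X'')\ge W'$ for distinct $u,v\in S$. Therefore
\[
\P(\mathcal E)\le4\cdot8^r\,\P\Big(\max_{u\ne v}W_{uv}\ge2^{j-r-1}\Big),
\]
and Lemma \ref{lm:pair} applies.

(2) The quantity $\cV(w^{\le j})$ increases with $j$. So by (1) we may assume that $\P(T(w)\ne T(w^{\le j}))\le1/2$ for large $n$. Suppose that $\sigma_n^2:=\Var T(w^{\le j})\to\infty$ along a subsequence. Then $\Delta(w^{\le j}/\sigma_n)\to0$, and Proposition \ref{ppn:clt} gives $\bar T(w^{\le j})/\sigma_n\dto N(0,1)$. Hence $\P(|T(w^{\le j})-b_n|\le M)\to0$ for every $M$. This contradicts the tightness of $T(w)-b_n$.

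(3) Clearly $\Delta(w^j)\le2^j$. For $n>-j$, every $e$ with $w^j(e)>0$ contains a $(j-1)$-saturated set. Hence
\[
\mu(w^j)\le\sum_{S\ (j-1)\text{-saturated}}p^{|S|-1}h_{w^j}(S)\le2^j\,4^{1-j}\,\cV(w^{\le j-1}),
\]
which is bounded by (2).
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{thm:weights}]
Write $\bm w=(w_{n,\ell})_{\ell\le d}$, and suppose that $T(\bm w)-\bm b_n$ converges in distribution. Slice each coordinate as above. We pass to subsequences freely. By Lemma \ref{lm:slices}(3) and Proposition \ref{ppn:decouple}, jointly for $j\in\mathbb Z$,
\begin{equation}\label{eq:slicelimit}
T(\bm w^j)\dto\bm T^j:=\bm L^j+\sum_{u\ge1}\Xi_u(\bm f_u^j).
\end{equation}
The hierarchies have order $r-1$, or order $r-2$ if the weights tend to $0$ uniformly. By \eqref{eq:basic} the second moments are bounded, so the means converge in \eqref{eq:slicelimit}.

\smallskip
\emph{High slices.} By Lemma \ref{lm:slices}(1) and the portmanteau theorem, $\P(\bm T^j\ne\bm0\text{ for some }j>J)\to0$ as $J\to\infty$. So $\sum_{j>0}\bm T^j$ is almost surely finite.

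\smallskip
\emph{Low slices.} For $0\le J<J'$, let
\[
v_n(J,J'):=\sum_{\ell\le d}\Var T\big(w_{n,\ell}^{\le-J}-w_{n,\ell}^{\le-J'}\big).
\]
These numbers are uniformly bounded, by Lemma \ref{lm:slices}(2). So we may assume that they converge to limits $v(J,J')$. Covariances of counts are non-negative, so $v(0,J')\ge v(0,J)+v(J,J')$ for $J\ge1$. Thus $v(0,J)$ increases to a finite limit, and
\[
\epsilon_J:=\sup_{J'>J}v(J,J')\to0\qquad\text{as }J\to\infty .
\]
By Fatou's lemma, $\sum_{j\le0}\bar{\bm T}^j$ converges in $L^2$. Choose $J_n\to\infty$ so slowly that $\limsup_nv_n(J,J_n)\le\epsilon_J$ for every $J$.

\smallskip
\emph{The Gaussian part.} Let $\bm R_n:=\bar T(\bm w^{\le-J_n})$. Its covariance matrix is bounded, so we may assume that it converges to a matrix $\Sigma$. The completely positive matrices form a closed cone, so $\Sigma$ is completely positive. Since $\Delta(w_{n,\ell}^{\le-J_n})\le2^{-J_n}$, Proposition \ref{ppn:clt} shows that $\bm R_n$ converges, jointly with \eqref{eq:slicelimit}, to a vector $\bm Z\sim N_d(\bm0,\Sigma)$ that is independent of $(\bm T^j)_j$.

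\smallskip
\emph{Assembling the limit.} Put $\bm m_n:=\E T(\bm w^{\le0})$. For every $J\ge1$ and large $n$,
\[
T(\bm w)-\bm m_n=\bm R_n+\sum_{-J<j\le0}\bar T(\bm w^j)+\sum_{0<j\le J}T(\bm w^j)+\bar T\big(\bm w^{\le-J}-\bm w^{\le-J_n}\big)+T\big(\bm w-\bm w^{\le J}\big).
\]
The last two terms tend to $\bm0$ in probability as $n\to\infty$ and then $J\to\infty$. Hence
\begin{equation}\label{eq:assembled}
T(\bm w)-\bm m_n\dto\bm Z+\sum_{j\le0}\bar{\bm T}^j+\sum_{j>0}\bm T^j .
\end{equation}
Since $T(\bm w)-\bm b_n$ also converges, $\bm m_n-\bm b_n$ converges to some $\bm b\in\R^d$.

It remains to group the terms by hub. Define
\[
\bm L:=\bm b+\bm Z+\sum_{j\le0}\bar{\bm L}^j+\sum_{j>0}\bm L^j,\qquad \bm Y_u:=\sum_{j\le0}\bar\Xi_u(\bm f_u^j)+\sum_{j>0}\Xi_u(\bm f_u^j).
\]
The terms with $j>0$ are non-negative and can be rearranged. For $j\le0$, independence splits the variance of any partial sum of the $\bar{\bm T}^j$ into the variances of its $\bm L$-part and its $u$-parts. So the Cauchy property of $\sum_{j\le0}\bar{\bm T}^j$ gives the convergence of these parts in the Hilbert direct sum of their $L^2$ spaces. Thus all the series converge, and the limit of $T(\bm w)-\bm b_n$ is $\bm L+\sum_u\bm Y_u$.

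Each $\bm Y_u$ is a hub vector of the required order. The law of $\bm L$ belongs to $\cI_d$, because this class contains $N_d(\bm0,\Sigma)$ and the infinitely divisible laws on $\R_+^d$, and is closed under translation, convolution and weak limits.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{thm:weights}]
Let $k=r-1$, and let $\mathcal A$ be the set of laws that arise as limits along the given sequence $c_n$. This set is closed under translation. It is closed under convolution, by taking disjoint unions, and under weak limits, by a diagonal argument.

Take $\lfloor\theta c\rfloor$ disjoint pairs, each with weight vector $\bm x\in\R_+^d$. The limit is $\bm x$ times a $\mathrm{Pois}(\theta)$ variable. Hence $\cI_d\subseteq\mathcal A$.

It remains to show that $\mathcal A$ contains the law of $\Xi(\bm f)$, for a hierarchy of order $k$. By monotone convergence, we may assume that $\bm f$ vanishes on records containing a type larger than some $M$. We use a law of large numbers, as is done for graphs in \cite{BCCV}.

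Consider the closed subsets of $[0,c)$ all of whose types are at most $M$. Almost surely there are finitely many. Let $\mathcal W_c$ be this family of sets together with their records, but with the locations of the vertices forgotten. Given $\mathcal W_c$, the locations are i.i.d.\ uniform on $[0,c)$. Giving the color $a$ to the vertices in $[a-1,a)$ therefore produces a uniform coloring.

Let $\Xi^{(a)}$ be the sum \eqref{eq:Xi} with $[a-1,a)$ in place of $[0,1]$. These sums are i.i.d.\ copies of $\Xi(\bm f)$. For every bounded continuous $g$, by symmetry,
\[
\E\big(g(\Xi^{(1)})\mid\mathcal W_c\big)=\E\Big(\frac1c\sum_{a=1}^cg(\Xi^{(a)})\ \Big|\ \mathcal W_c\Big)\longrightarrow\E g(\Xi(\bm f))\qquad\text{in }L^2 .
\]
Apply this to a countable convergence determining family of functions $g$. We obtain deterministic realizations of $\mathcal W_c$ for which the conditional law of $\Xi^{(1)}$ converges to the law of $\Xi(\bm f)$.

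Add one new vertex $u$. For each non-empty $A$ in $\mathcal W_c$, give the set $A\cup\{u\}$ the weight vector $\bm f(\rho(A))$. These weights have rank $r$, and their monochromatic count equals $\Xi^{(X_u)}-\bm f(\rho(\emptyset))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $w_{n,\ell}(e)$ be the number of copies of $H_\ell$ in $G_n^{(\ell)}$ with vertex set $e$, divided by $a_{n,\ell}$. Then $w_{n,\ell}(e)\le r!/a_{n,\ell}$, so parts (1) and (2) follow from Theorem \ref{thm:weights}.

For (3), Theorem \ref{thm:weights} realizes the given law by weights $w_{n,\ell}$ of rank $r-1$. Fix $n$, and let $a$ be large. For every $\ell$ and $e$, add $\lfloor a\,w_{n,\ell}(e)\,c^{r-|e|}\rfloor$ disjoint sets of $r-|e|$ new vertices. In layer $\ell$, make the union of each such set with $e$ a clique.

A new vertex has $r-1$ neighbors in its layer, so it lies in exactly one copy of $K_r$. The number of copies on the old vertices is bounded as $a\to\infty$. Conditioning on the old colors and applying the law of large numbers gives $T(K_r,G_n^{(\ell)})/a\to T(w_{n,\ell})$ in probability as $a\to\infty$. Now take $a=a_n$ large enough.
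\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:birthday}]
Apply the proof of necessity with $\bm b_n=\bm0$. Then $\bm m_n\to\bm b$, so $\sum_{j\le0}\E\bm T^j\le\bm b$ in each coordinate. By \eqref{eq:basic}, $\cV(w_{n,\ell}^{\le-J_n})=O(2^{-J_n})$, so $\bm Z=\bm0$. By \eqref{eq:assembled}, the limit is $\sum_{j\in\mathbb Z}\bm T^j$ plus a constant in $\R_+^d$. Take $\bm f_u=\sum_j\bm f_u^j$, and let $\bm L$ be $\sum_j\bm L^j$ plus this constant.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ID}]
In order $1$, the law of $\Xi(\bm f)$ belongs to $\cI_d$. Hence $\cL_{d,0}=\cL_{d,1}=\cI_d$. If $N\sim\mathrm{Pois}(1)$, then $\binom N2$ is a hub vector of order $2$. It takes the values $0$ and $1$ but not $2$, so it is not infinitely divisible. Now (1) follows from Theorem \ref{thm:main}.

For (2), note that $w^{\le j}$ is defined by maximizing a linear function over a convex set. By averaging, and by induction on $j$, we can choose it to be invariant under the automorphisms of $\bm G_n$. Then \eqref{eq:basic} gives $\max_vh_{w^j}(v)\to0$ for every slice. Since $\E Y_{n,u}(w^j)=h_{w^j}(u)$, all the hub terms in \eqref{eq:slicelimit} vanish.
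\end{proof}

\section{Examples}

The examples below display the components of \eqref{eq:limit}.

\begin{example}
Let $H=K_{1,s}$ with $s\ge2$, and let $G_n=K_{1,\lfloor\theta c\rfloor}$. The number of leaves with the color of the center converges to $N\sim\mathrm{Pois}(\theta)$, so $T(H,G_n)\dto\binom Ns$. This is $\Xi(f)$ for a hierarchy of order $s$, where $f$ is the indicator of the unions of $s$ one-vertex broods with empty parent and type at most $\theta$. Independent terms of this kind make up the non-linear part of the limit in \cite{BMstars}.
\end{example}

The next example is a multiplex whose two layers share a hub.

\begin{example}
Let $A$ and $B$ be disjoint sets of $c$ vertices each. The first layer is the complete bipartite graph between $A$ and $B$. In the second layer, each vertex of $A$ has $c$ private neighbors. Add a vertex $u$ that is adjacent to all other vertices in both layers. Every triangle contains $u$, and
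\[
\big(T(K_3,G_n^{(1)}),\,T(K_3,G_n^{(2)})\big)\dto\Big(NN',\ \sum_{i=1}^NP_i\Big),
\]
where $N,N',P_1,P_2,\dots$ are i.i.d.\ $\mathrm{Pois}(1)$. The first coordinate is the $\bm f_2$ term of \eqref{eq:order2} and the second is the $\bm f_3$ term. They are dependent because they use the same points $\theta_i$.
\end{example}

Finally, here is a limit that scaling by the standard deviation does not detect.

\begin{example}\label{ex:stable}
Fix $0<\alpha<2$. Take $c^2$ disjoint edges, and give the $i$-th edge $\lfloor a_nc\,(c/i)^{1/\alpha}\rfloor$ private common neighbors. If $a_n$ grows fast enough, then
\[
\frac{T(K_3,G_n)}{a_n}=\sum_{i\le c^2}(c/i)^{1/\alpha}B_i+o_P(1),
\]
where $B_i$ indicates that the $i$-th edge is monochromatic. The $B_i$ are i.i.d.\ $\mathrm{Ber}(1/c)$, and the points $i/c$ with $B_i=1$ converge to a unit rate Poisson process. After subtracting the mean of the terms with $i>c$, the sum converges to an $\alpha$-stable law with only positive jumps. Its variance is of order $c^{2/\alpha-1}$, which diverges.
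\end{example}

\begin{thebibliography}{99}

\bibitem{Aldous} D.~J. Aldous. Representations for partially exchangeable arrays of random variables. \emph{J. Multivariate Anal.}, 11:581--598, 1981.

\bibitem{ABD} S.~Athreya, B.~B. Bhattacharya, Y.~Dahiya, K.~Das, S.~Ghoshal, S.~Maniyar, and E.~S. Roy. Third and fourth moment phenomena for monochromatic edges and applications to graph-based two-sample tests. arXiv:2610.29215, 2026.

\bibitem{BHJ} A.~D. Barbour, L.~Holst, and S.~Janson. \emph{Poisson Approximation}. Oxford University Press, 1992.

\bibitem{BDMM} B.~B. Bhattacharya, S.~Das, S.~Mukherjee, and S.~Mukherjee. Fluctuations of quadratic chaos. \emph{Comm. Math. Phys.}, 405:237, 2024.

\bibitem{BDM} B.~B. Bhattacharya, P.~Diaconis, and S.~Mukherjee. Universal limit theorems in graph coloring problems with connections to extremal combinatorics. \emph{Ann. Appl. Probab.}, 27:337--394, 2017.

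\bibitem{BFY} B.~B. Bhattacharya, X.~Fang, and H.~Yan. Normal approximation and fourth moment theorems for monochromatic triangles. \emph{Random Structures Algorithms}, 60:25--53, 2022.

\bibitem{BMstars} B.~B. Bhattacharya and S.~Mukherjee. Limit theorems for monochromatic stars. arXiv:1704.04674, 2017.

\bibitem{BMdense} B.~B. Bhattacharya and S.~Mukherjee. Monochromatic subgraphs in randomly colored graphons. \emph{European J. Combin.}, 81:328--353, 2019.

\bibitem{BMM} B.~B. Bhattacharya, S.~Mukherjee, and S.~Mukherjee. The second-moment phenomenon for monochromatic subgraphs. \emph{SIAM J. Discrete Math.}, 34:794--824, 2020.

\bibitem{BMMquad} B.~B. Bhattacharya, S.~Mukherjee, and S.~Mukherjee. Asymptotic distribution of Bernoulli quadratic forms. arXiv:1912.12276, 2019.

\bibitem{BCCV} C.~Borgs, J.~T. Chayes, H.~Cohn, and V.~Veitch. Sampling perspectives on sparse exchangeable graphs. \emph{Ann. Probab.}, 47:2754--2800, 2019.

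\bibitem{Chatterjee} S.~Chatterjee. A new method of normal approximation. \emph{Ann. Probab.}, 36:1584--1610, 2008.

\bibitem{AB} M.~Daros Andrade and B.~B. Bhattacharya. Monochromatic subgraphs in randomly colored dense multiplex networks. arXiv:2501.07821, 2025.

\bibitem{DHM} S.~Das, Z.~Himwich, and N.~Mani. A fourth-moment phenomenon for asymptotic normality of monochromatic subgraphs. \emph{Random Structures Algorithms}, 63:968--996, 2023.

\bibitem{Friedgut} E.~Friedgut. Hypergraphs, entropy, and inequalities. \emph{Amer. Math. Monthly}, 111:749--760, 2004.

\bibitem{HMP} R.~Herry, D.~Malicet, and G.~Poly. Limit distributions for polynomials with independent and identically distributed entries. arXiv:2412.06749, 2024.

\bibitem{K90} O.~Kallenberg. Exchangeable random measures in the plane. \emph{J. Theoret. Probab.}, 3:81--136, 1990.

\bibitem{K05} O.~Kallenberg. \emph{Probabilistic Symmetries and Invariance Principles}. Springer, 2005.

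\bibitem{LP} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.

\bibitem{MM} N.~Mani and D.~Mikulincer. Characterizing the fourth-moment phenomenon of monochromatic subgraph counts via influences. arXiv:2403.14068, 2024.

\bibitem{OD} R.~O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.

\bibitem{Sato} K.~Sato. \emph{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press, 1999.

\bibitem{XB} Y.~Xie and B.~B. Bhattacharya. Joint Poisson convergence of monochromatic hyperedges in multiplex hypergraphs. arXiv:2412.00610, 2024.

\end{thebibliography}

\appendix

\section{The Color Class of a Hub}\label{app:rep}

An \emph{exchange} is a bijection of $\R$ that permutes finitely many half-open dyadic intervals of equal length by translations and fixes everything else. It acts on tuples coordinatewise.

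\begin{ppn}\label{ppn:rep}
Let $k\ge1$, and let $(\xi_\ell)_{\ell\ge1}$ be random measures on $\R^k$ with the following properties.
\begin{itemize}
\item Their joint law is invariant under exchanges.
\item Their restrictions to $\R_-^k$ are independent of their restrictions to $\R_+^k$.
\item Each $\E\xi_\ell$ is at most a multiple of $\lambda^k$, and the masses of bounded sets have finite moments of all orders.
\end{itemize}
Then $(\xi_\ell([0,1]^k))_\ell\stackrel D=(\Xi(f_\ell))_\ell$, for a hierarchy of order $k$ and some functions $f_\ell\ge0$. If almost surely no $\xi_\ell$ has an atom in $[0,1]^k$, then order $k-1$ suffices.
\end{ppn}

For a single measure with $k\le2$, the representation follows from the work of Kallenberg \cite{K90,K05}. We give a proof for general $k$. It uses Aldous's device \cite{Aldous} of conditioning on a half-line.

Given $(\xi_\ell)$, let $\eta_\ell$ be independent Poisson processes on $\R^{k+1}$ with intensities $\xi_\ell\otimes\lambda$, and let $\eta=(\eta_\ell)$. A point of $\eta_\ell$ is an \emph{edge of kind $\ell$}. Its coordinates are distinct, and we call them vertices. When convenient, we identify an edge with its set of vertices. The last coordinate of an edge is its \emph{tag}, and it belongs to no other edge.

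The law of $\eta$ is invariant under exchanges. Apply a uniformly random permutation to the dyadic subintervals of $[-N,N)$, and let the mesh tend to $0$. This shows that the law of $\eta$ is also invariant under \emph{reshuffling} $[-N,N)$, in which each vertex in this interval moves to an independent uniform location in it.

A finite set $A$ is a \emph{core} if it is empty or if, for every $N$, some edge $E\supseteq A$ has $E\setminus A$ disjoint from $[-N,N)$. Every edge is a core. A finite union of cores is called \emph{closed}.

\begin{lem}\label{lm:core}
Almost surely, $E\cap A$ is a core for every edge $E$ and every closed set $A$.
\end{lem}

\begin{proof}
Write $A$ as a union of $q$ non-empty cores. Extend each of them to an edge whose other vertices lie outside a bounded interval containing $E$. It is then enough to show that $E\cap V(\tau)$ is a core, where $\tau$ is any $q$-tuple of edges and $V(\tau)$ is their union.

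Fix integers $L<N$. Consider the pairs $(\tau,C)$ such that $\tau$ consists of edges of kind at most $L$ inside $[-N,N)$, and some edge $E$ inside $[-N,N)$ has $E\cap V(\tau)=C$. For each pair choose such an $E$, uniformly among those of the smallest kind. This choice does not depend on the locations within $[-N,N)$.

After reshuffling $[-N,N)$, the locations of $E\setminus C$ are independent of those of $V(\tau)$. So the expected number of pairs with $V(\tau)\subset[-L,L)$ for which $E\setminus C$ meets $[-L,L)$ is at most $(k+1)L/N$ times the expected number of all pairs with $V(\tau)\subset[-L,L)$. The latter is bounded in $N$, by the moment hypothesis.

Let $N\to\infty$. Almost surely, whenever $\tau$ has kinds at most $L$, $V(\tau)\subset[-L,L)$, and $C=E\cap V(\tau)$ for some edge $E$, the edge can be chosen with $E\setminus C$ outside $[-L,L)$. Since $L$ is arbitrary, $C$ is a core.
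\end{proof}

For a non-empty closed set $A$, let $B$ be the union of its proper closed subsets. If $B=A$, we call $A$ \emph{composite}. Otherwise $A$ is a core, and we call it \emph{primitive}, with \emph{parent} $B$ and \emph{brood} $A\setminus B$. By Lemma \ref{lm:core}, an edge that meets the brood contains all of $A$. Every closed set is a union of primitive sets.

For an $m$-tuple $\bm x$ of distinct vertices, let $\eta^{\bm x}$ be the \emph{rooted configuration} obtained from $\eta$ by replacing $x_i$ with the symbol $i$. Exchanges act on the other vertices. In what follows, sums over $\bm x$ run over the tuples that form closed sets.

\begin{lem}\label{lm:palm}
There is a $\sigma$-finite exchange invariant measure $\sC_m$ on rooted configurations such that, for all measurable $F\ge0$,
\begin{equation}\label{eq:palm}
\E\sum_{\bm x}F(\bm x,\eta^{\bm x})=\int\!\!\int F(\bm x,\omega)\,\sC_m(\mathrm d\omega)\,\mathrm d\bm x .
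\end{equation}
Moreover, there is an exchange invariant function $\delta$, positive $\sC_m$-almost everywhere, such that the measure $\delta\,\sC_m$ is finite.
\end{lem}

\begin{proof}
Define $\sC_m$ by $\sC_m(F)=\E\sum_{\bm x\in[0,1]^m}F(\eta^{\bm x})$. After reshuffling $[-N,N)$, the locations of the roots are independent of the rooted configuration. This gives \eqref{eq:palm}. Invariance follows by summing over $\bm x\in[-N,N)^m$, with $N$ so large that the exchange fixes the complement of $[-N,N)$.

Call a bounded set $J\subset\R$ \emph{$L$-good} if each root lies in an edge of kind at most $L$ whose non-root vertices are in $J$. This event has finite $\sC_m$-measure, by the moment hypothesis. The events $G_N=\{[-N,N)\text{ is }N\text{-good}\}$ exhaust the space up to a null set, so $\sC_m$ is $\sigma$-finite.

For positive integers $N$ and $L$, consider the blocks $J_i=\{x:N+iL\le|x|<N+(i+1)L\}$, for $i\ge0$. Let $\delta_{N,L}$ be the lower limiting frequency of $L$-good blocks. It is exchange invariant, and it is integrable by Fatou's lemma.

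Under the finite measure $\sC_m|_{G_N}$, the indicators of the good blocks form an exchangeable sequence. By de Finetti's theorem, $\delta_{N,L}>0$ almost everywhere on $G_N\cap\{J_0\text{ is }L\text{-good}\}$. Because the roots form a closed set, $J_0$ is $L$-good for all large $L$. So we can take for $\delta$ a series in the $\delta_{N,L}$ with small enough positive coefficients.
\end{proof}

The \emph{trace} of a rooted configuration $\omega$ consists of its edges whose non-root vertices all lie in $\R_-$. When there is at least one root, let $\omega^\circ$ consist of the edges of $\omega$ that do not contain all the roots. Split the trace of $\omega$ into the trace $Y$ of $\omega^\circ$ and the remainder $\zeta$.

\begin{lem}\label{lm:trace}
Let $\nu$ and $\nu'$ be finite exchange invariant measures on rooted configurations.
\begin{enumerate}
\item Under $\nu$, the remainder $\zeta$ is conditionally independent of $\omega^\circ$ given $Y$.
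\item A function that is $\nu$-almost everywhere invariant under each exchange agrees $\nu$-almost everywhere with a function of the trace.
\item If the law of the trace under $\nu$ is absolutely continuous with respect to its law under $\nu'$, then $\nu$ has a density with respect to $\nu'$ that is a function of the trace.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\phi:\R\to\R_-$ be a bijection that translates each interval $[i,i+1)$ onto another such interval and is the identity on $[-N,0)$. Let $\phi^*\omega$ be the pull-back of the trace of $\omega$ under $\phi$. On each bounded set $\phi$ agrees with an exchange, so $\phi^*\omega$ and $\omega$ have the same law under $\nu$.

(1) Let $\zeta_N$ be the restriction of $\zeta$ to $[-N,0)$. Then $(\zeta_N,\phi^*Y)$ has the same law as $(\zeta_N,\omega^\circ)$. Also, $\phi^*Y$ generates the same $\sigma$-field as $Y$, which is a function of $\om�ega^\circ$. The contraction lemma \cite[Lemma 1.3]{K05} states that if $(U,V)\stackrel D=(U,V')$ and $V$ is a function of $V'$, then $U$ and $V'$ are conditionally independent given $V$. Apply it, and let $N\to\infty$.

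(2) We may assume that the function is bounded. Approximate it in $L^1(\nu)$ by a function of the configuration in $[-N,N)$, and apply an exchange that moves this interval into $\R_-$.

(3) Each of the two measures is the image of its trace law under $\phi^*$, so $\nu\ll\nu'$. The density is almost everywhere invariant, and (2) applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ppn:rep}]
For a closed set $A\subset\R_+$, let $\zeta_A$ consist of the edges $E$ with $E\cap\R_+=A$. Let $\cD_m$ be the collection of the pairs $(A,\zeta_A)$ with $|A|\le m$. In particular, $\cD_0$ is $\zeta_\emptyset$, the restriction of $\eta$ to $\R_-$. We determine the law of $\cD_m$ given $\cD_{m-1}$, using two observations.

First, by Lemma \ref{lm:core}, the trace of the configuration rooted at $A$ is determined by the $\zeta_C$ with $C\subseteq A$ closed. Its part $Y$ is determined by those with $C\ne A$.

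Second, let $|A|=m$, and delete all the edges that contain $A$. For any other set $C$ with $|C|\le m$, this changes neither $\zeta_C$ nor the property of being a core.

\smallskip
\emph{Primitive sets.} Restrict $\sC_m$ to the invariant event that the roots are primitive and that the first $b$ roots form the parent. On this event $\omega^\circ$ does not involve the last $m-b$ roots, so we regard it as having $b$ roots. Its trace $Y$ is the trace of the original configuration rooted at the parent. So the law of $Y$ is absolutely continuous with respect to the law of the trace under $\sC_b$. Here $\sC_0$ is the law of $\eta$.

Apply Lemma \ref{lm:trace} to the finite measures provided by Lemma \ref{lm:palm}. By part (1), the conditional law of $\zeta$ given $\omega^\circ$ depends only on $Y$. By parts (2) and (3), the functions $\delta$, and the density of the law of $\omega^\circ$ with respect to $\sC_b$, are functions of the respective traces. Hence the restricted measure factors as
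\[
\kappa_{b,m}(Y,\mathrm d\zeta)\,\sC_b(\mathrm d\omega^\circ),
\]
where $\kappa_{b,m}$ is a countable sum of finite kernels. Write $Y_{\bm z}$ for the trace of $\eta^{\bm z}$. Using \eqref{eq:palm} for $m$ and for $b$, we get
\begin{equation}\label{eq:mecke}
\E\sum_{(\bm z,\bm y)}F(\bm z,\bm y,\zeta_A,\eta\setminus A)=\E\sum_{\bm z}\int_{\R_+^{m-b}}\int F(\bm z,\bm y,\zeta,\eta)\,\kappa_{b,m}(Y_{\bm z},\mathrm d\zeta)\,\mathrm d\bm y .
\end{equation}
On the left, the sum is over the primitive sets $A\subset\R_+$, with parent and brood listed as $\bm z$ and $\bm y$, and $\eta\setminus A$ is $\eta$ without the edges containing $A$. On the right, the sum is over the closed $b$-tuples in $\R_+$.

By the second observation, passing to $\eta\setminus A$ leaves $\cD_{m-1}$ unchanged and removes exactly one point from the process of primitive $m$-sets. So \eqref{eq:mecke} is the Mecke equation for this process, conditionally on $\cD_{m-1}$. That equation characterizes the Poisson process \cite[Theorem 4.1]{LP}.

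Thus, given $\cD_{m-1}$, the primitive $m$-sets and their remainders $\zeta_A$ form a Poisson process. The broods with parent $\bm z$ are obtained by forgetting the order of $\bm y$ in a Poisson process with intensity
\begin{equation}\label{eq:intensity}
\frac1{(m-b)!}\,\kappa_{b,m}(Y_{\bm z},\mathrm d\zeta)\,\mathrm d\bm y .
\end{equation}
Since \eqref{eq:mecke} holds for every ordering of the parent, any one ordering may be used here.

\smallskip
\emph{Composite sets.} The composite $m$-sets in $\R_+$ are determined by $\cD_{m-1}$. List them as tuples $\bm x_1,\bm x_2,\dots$, measurably in $\cD_{m-1}$. By Lemma \ref{lm:trace}, the restriction of $\sC_m$ to composite roots factors as $\kappa_m(Y,\mathrm d\zeta)\,\nu(\mathrm d\omega^\circ)$, for some kernel $\kappa_m$ and some finite measure $\nu$.

The event $\{\bm x=\bm x_i\}$ is a function of $(\bm x,\omega^\circ)$. Insert its indicator in \eqref{eq:palm}. This shows that $\kappa_m(Y,\cdot)$ has finite mass at $\bm x_i$, and that its normalization is the conditional law of $\zeta_{\bm x_i}$ given $(\bm x_i,\omega^\circ)$. The pair $(\bm x_i,\omega^\circ)$ determines $\cD_{m-1}$, the primitive $m$-sets with their remainders, and all the other $\zeta_{\bm x_j}$. Therefore, given $\cD_{m-1}$ and the primitive $m$-sets with their remainders, the $\zeta_{\bm x_i}$ are independent. The law of each depends only on its own $Y$.

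\smallskip
\emph{Coding by a hierarchy.} A countable sum of finite kernels into a standard Borel space is the image of Lebesgue measure on an interval $[0,t(Y))$ under a jointly measurable map $s\mapsto\Phi(Y,s)$. Apply this to the kernels in \eqref{eq:intensity}.

Take $\zeta_\emptyset$ and an independent hierarchy of order $k$, and proceed by induction on $m\le k$, ordering each closed set as in its record. Keep a brood of type $s$ if all the vertices of its parent were kept and $s<t(Y)$, where $Y$ is the trace at the parent. Give it the remainder $\Phi(Y,s)$. For a composite set $A$ of kept vertices, generate $\zeta_A$ from its conditional law by means of the mark $U_A$.

By the two preceding steps, this constructs a copy of $\cD_k$. By the first observation, the trace at a kept closed set $B$ is a function of $\zeta_\emptyset$ and $\rho(B)$.

\smallskip
\emph{The total masses.} A tag lies in no core other than its own edge. So the primitive sets of size $k+1$ are exactly the edges. Let $N_\ell$ be the number of edges of kind $\ell$ inside $[0,1]$. By \eqref{eq:intensity} with $m=k+1$, given $\cD_k$ the $N_\ell$ are independent Poisson variables with means
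\[
\sum_{B\subseteq[0,1]\text{ closed}}f_\ell(\zeta_\emptyset,\rho(B)),
\]
for some functions $f_\ell\ge0$ that vanish when $B$ is not kept.

The $N_\ell$ are independent of $\zeta_\emptyset$, by hypothesis. So we may fix a typical value of $\zeta_\emptyset$, and the means become $\Xi(f_\ell)$. On the other hand, given $(\xi_\ell)$, the $N_\ell$ are independent Poisson variables with means $\xi_\ell([0,1]^k)$. A multivariate Poisson mixture determines its mixing law. This proves the first assertion.

Finally, suppose that $f_\ell$ is positive on some closed set $B\subseteq[0,1]$ of size $k$. Then infinitely many edges of kind $\ell$ consist of $B$ and a tag, so two of them agree in their first $k$ coordinates. Almost surely this happens only at an atom of $\xi_\ell$. If there are no atoms in $[0,1]^k$, then the closed sets of size $k$ do not contribute, and order $k-1$ suffices.
\end{proof}

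\section{A CLT for the Light Part}\label{app:clt}

Here we prove Proposition \ref{ppn:clt}. We use a covariance identity based on resampling one coordinate, in the manner of \cite{Chatterjee}. The vertices are ordered so that the hubs carry a negligible part of the martingale.

Write $h=h_{w_n}$, $\Delta=\Delta(w_n)$ and $\cV=\cV(w_n)$. Let $R=\bar T(g_n)$ and $Q=T(g_n')$. As in \eqref{eq:hoeffding}, $R=\sum_{|S|\ge2}\gamma(S)\psi_S$ with $|\gamma(S)|\le h(S)$. All sums over sets below are restricted to sets with at least two elements. For vertices $x\ne y$, define
\[
I_x:=\sum_{S\ni x}p^{|S|-1}h(S)^2,\qquad\alpha_{xy}:=\sum_{S\ni x,y}p^{|S|-1}h(S)^2 .
\]
By \eqref{eq:basic},
\[
\sum_xI_x\le r\cV,\qquad\sum_{x,y}\alpha_{xy}\le r^2\cV,\qquad\alpha_{xy}\le2^rp\Delta^2 .
\]
Label the vertices in decreasing order of $I_x$, and let $K=\lfloor c^{1/3}\rfloor$. Then $I_x\le r\cV/K$ for $x>K$. The terms of $R$ with $S\subseteq[K]$ have total variance $O(K^2p\Delta^2)=o(1)$. So we may assume that $\gamma(S)=0$ for $S\subseteq[K]$.

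Put
\[
R_v:=\sum_{S\ni v}\gamma(S)\psi_S,\qquad M_v:=\E(R_v\mid X_1,\dots,X_v)=\sum_{\max S=v}\gamma(S)\psi_S,\qquad\Lambda:=\sum_vM_vR_v .
\]
Then $R=\sum_vM_v$, and $M_v=0$ for $v\le K$. Also $\E\Lambda=\sum_v\E M_v^2=\Var R$.

\begin{lem}\label{lm:fourth}
We have $\Var\Lambda+\sum_{v>K}\E R_v^4\to0$.
\end{lem}

\begin{proof}
Expanding the product that defines $\psi_S$ gives
\[
|\psi_S|\le2\sum_{\emptyset\ne A\subseteq S}p^{|S\setminus A|}\,\I\{A\text{ is monochromatic}\}.
\]
The probability that given sets are all monochromatic is $p^t$, where $t$ is the size of their union minus its number of connected components. Adding one vertex to one of the sets increases $t$ by at most $1$. Hence, if $S_1,\dots,S_q$ with $q\le4$ form a connected hypergraph with union $U$, then
\begin{equation}\label{eq:moment}
\E\prod_{i=1}^q|\psi_{S_i}|\lesssim p^{|U|-1}.
\end{equation}

Call $(S_1,\dots,S_4)$ \emph{relevant} if it satisfies three conditions:
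\begin{itemize}
\item it is connected;
\item each vertex of its union $U$ lies in at least two of the sets;
\item it is not a rearrangement of $(A,A,B,B)$ with $A\cap B=\{x\}$ and $x\le K$.
\end{itemize}
We claim that
\begin{equation}\label{eq:relevant}
\Var\Lambda+\sum_{v>K}\E R_v^4\lesssim\sum_{\text{relevant}}p^{|U|-1}\prod_{i=1}^4h(S_i).
\end{equation}
For the fourth moments this follows from \eqref{eq:moment}, because a term has mean zero if some vertex lies in only one of its sets.

The variance is a sum of terms $\Cov(\psi_{S_1}\psi_{S_2},\psi_{S_3}\psi_{S_4})\prod_i\gamma(S_i)$, with $K<\max S_1\in S_2$ and $K<\max S_3\in S_4$. Such a term vanishes if some vertex lies in only one set. It also vanishes if $S_1\cup S_2$ and $S_3\cup S_4$ share at most one vertex. Indeed, both products are invariant under permutations of the colors, so they are then independent. If a remaining term is a rearrangement of $(A,A,B,B)$ with $A\cap B=\{x\}$, then $S_1\ne S_2$, and so $x=\max S_1>K$. Thus all remaining terms are relevant, and \eqref{eq:moment} bounds their covariances by a constant times $p^{|U|-1}$. This proves \eqref{eq:relevant}.

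Call a quadruple \emph{stacked} if, after reordering, $|S_1\cap S_2|\ge2$ and $|S_3\cap(S_1\cup S_2)|\ge2$. We split the sum in \eqref{eq:relevant} into four cases.

\smallskip
\emph{Case 1: stacked quadruples.} The set $S_4$ is contained in the union of the other three. So there are boundedly many choices for it, and $h(S_4)\le\Delta$. By \eqref{eq:basic}, summing $p^{|S_3\setminus(S_1\cup S_2)|}h(S_3)$ over $S_3$ gives $O(\Delta)$. Grouping the pairs $S_1,S_2$ by their intersection and using \eqref{eq:basic} again gives $O(\cV)$. The total is $O(\Delta^2\cV)$.

\smallskip
\emph{Case 2: $\sum_i|S_i|\le2|U|+1$.} Fix the sizes $s_i=|S_i|$ and the pattern of intersections. Each vertex lies in at least two sets. So the generalized Cauchy--Schwarz inequality \cite{Friedgut} gives
\[
\sum\prod_ih(S_i)\lesssim\prod_i\Big(\sum_{|S|=s_i}h(S)^2\Big)^{1/2}\le\cV^2p^{2-\frac12\sum_is_i}.
\]
After multiplying by $p^{|U|-1}$, the total is $O(\sqrt p\,\cV^2)$.

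\smallskip
In any other quadruple, either two vertices each lie in at least three sets, or one vertex lies in all four sets and every other vertex lies in exactly two.

\smallskip
\emph{Case 3: not stacked, and $x\ne y$ each lie in at least three sets.} We may assume that $x,y\in S_1\cap S_2$. Each of $S_3$ and $S_4$ meets $S_1\cup S_2$ in at most one vertex. So, up to order, $S_3=\{x\}\cup C$ and $S_4=\{y\}\cup C$, where $C$ is non-empty and disjoint from $S_1\cup S_2$. It also follows that $S_1=S_2$.

If $|C|\ge2$, then the order $S_3,S_4,S_1$ is stacked. Hence $C=\{z\}$, and the total is at most a constant times
\[
\sum_{x,y}\alpha_{xy}\sum_zp\,h(\{x,z\})h(\{y,z\})\le\sum_{x,y}\alpha_{xy}\sqrt{I_xI_y}\le\Big(\sum_{x,y}\alpha_{xy}^2\Big)^{1/2}\sum_xI_x\lesssim\sqrt p\,\Delta\,\cV^{3/2}.
\]

\smallskip
\emph{Case 4: not stacked, $x$ lies in all four sets, and every other vertex lies in two.} Each $S_i\setminus\{x\}$ meets at least one of the other sets. If it met two of them, the quadruple would be stacked. So the quadruple is a rearrangement of $(A,A,B,B)$ with $A\cap B=\{x\}$, and relevance gives $x>K$. The total is at most a constant times $\sum_{x>K}I_x^2\le r^2\cV^2/K$.

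\smallskip
All four bounds tend to $0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ppn:clt}]
For $t\in[0,1]$, let $F=e^{i(tR+Q)}$ and $\varphi(t)=\E F$. A superscript $(v)$ indicates that $X_v$ has been resampled. Put $D_v=R-R^{(v)}$ and $D_v'=Q-Q^{(v)}$.

Since $M_v$ has mean zero over $X_v$, we have $\E M_vF^{(v)}=0$. Moreover,
\[
F-F^{(v)}=itD_vF+O(D_v^2+|D_v'|),\qquad\E(D_v\mid X)=R_v .
\]
Therefore
\[
\varphi'(t)=i\sum_v\E M_v(F-F^{(v)})=-t\,\E(\Lambda F)+O\Big(\sum_{v>K}\E|M_v|(D_v^2+|D_v'|)\Big).
\]

Let $\beta=\sum_{v>K}\E R_v^4$. We have $\E D_v^4\le16\E R_v^4$ and $\E M_v^4\le\E R_v^4$. So H\"older's inequality gives
\[
\sum_{v>K}\E|M_v|D_v^2\le4\sqrt{\beta\Var R},\qquad\sum_{v>K}\E|M_v||D_v'|\le\beta^{1/4}\Big(\sum_v\E|D_v'|^{4/3}\Big)^{3/4}.
\]
The last sum is at most $\sum_v\E(|D_v'|+|D_v'|^2)\lesssim\mu(w_n')+\cV(w_n')$, which is bounded.

By Lemma \ref{lm:fourth}, it follows that $\varphi'(t)=-t\,\Var(R)\,\varphi(t)+o(1)$, uniformly in $t\in[0,1]$. Integrating gives $\varphi(1)=e^{-\frac12\Var R}\,\varphi(0)+o(1)$, as required.
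\end{proof}

\end{document}
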